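\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\col}{\mathrm{col}}

\begin{document}

\title[The isomorphism problem without homogeneity]{Algebras of bounded noncommutative functions: the isomorphism problem without homogeneity}
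\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L80, 46L07, 46H40, 46E22}

\begin{abstract}
Let $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ be arbitrary subvarieties of noncommutative row balls. We prove that every bounded isomorphism from $H^\infty(\fV)$ onto $H^\infty(\fW)$ is weak-$*$ continuous, and that every algebraic isomorphism is bounded if $d$ or $e$ is finite. Thus the classification of these algebras by bi-Lipschitz biholomorphisms of similarity envelopes, due to Salomon, Shalit and Shamovich, needs neither homogeneity nor a weak-$*$ continuity assumption.

We also show that bounded isomorphisms are completely bounded when $\fV$ is commutative, and when $H^\infty(\fV)$ contains two isometries with orthogonal ranges. The commutative case rests on an extension of Bourgain's Grothendieck theorem from $H^\infty$ to the multiplier algebra of the Drury--Arveson space. It yields a classification of complete Pick algebras in terms of their kernels.
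\end{abstract}

\maketitle

\section{Introduction}

The algebra $H^\infty(\fB_d)$ of bounded noncommutative (nc) functions on the row ball is the free semigroup algebra of Popescu and of Davidson and Pitts. Restricting it to an nc variety $\fV\subseteq\fB_d$ produces an algebra $H^\infty(\fV)$. The algebras obtained in this way include the multiplier algebras of all irreducible complete Pick spaces. The isomorphism problem asks for the geometric object that such an algebra remembers.

Salomon, Shalit and Shamovich \cite{SSS2} identified this object as the similarity envelope $\widetilde\fV$, equipped with one of two pseudo-hyperbolic distances, $\delta_b$ or $\delta_{cb}$. Their main theorem concerns homogeneous varieties in finitely many variables. It says that for such varieties the existence of a weak-$*$ continuous isomorphism, of a bounded one, and of a completely bounded one are equivalent, and amount to the existence of a bi-Lipschitz biholomorphism between the envelopes (which can then be chosen linear). For other varieties, they classify only isomorphisms that are assumed to be weak-$*$ continuous, and the bounded and completely bounded classifications remain separate.

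Weak-$*$ continuity was also known to be automatic for automorphisms of $H^\infty(\fB_d)$ \cite[Theorem 4.6]{DP2}, and for complete Pick algebras in finitely many variables under a restriction on the irreducible components of the varieties \cite[Section 5]{DRS}. Kennedy and Yang's uniqueness theorem for the predual \cite{KY} covers isometric isomorphisms. In the recent extension of \cite{SSS2} to operator space balls by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}, weak-$*$ continuity is a standing hypothesis. Our first result removes this hypothesis for all subvarieties of row balls.

\begin{thm}[Theorems \ref{thm:wstar} and \ref{thm:auto}]\label{thm:A}
Let $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ be nc varieties, where $d,e\in\N\cup\{\infty\}$. For an algebra isomorphism $\alpha:H^\infty(\fV)\to H^\infty(\fW)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\alpha$ is bounded;
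\item $\alpha$ is a weak-$*$ homeomorphism;
\item $\alpha$ is composition with a $\delta_b$-bi-Lipschitz nc biholomorphism $\widetilde\fW\to\widetilde\fV$.
\end{enumerate}
If $d<\infty$ or $e<\infty$, then every algebra isomorphism satisfies (a)--(c).
\end{thm}

The last assertion fails for $d=e=\infty$ (Example \ref{ex:infty}). Next we ask whether the bounded and completely bounded theories agree. For automorphisms of $H^\infty(\fB_d)$, $2\le d<\infty$, they do, by Shamovich's theorem that quasi-inner automorphisms are inner \cite{Sha}. We obtain a positive answer at both ends of the scale of noncommutativity.

\begin{thm}[Theorems \ref{thm:isometries} and \ref{thm:comm}]\label{thm:B}
Let $\fV$ and $\fW$ be as above. Suppose that $\fV$ consists of commuting tuples, or that $H^\infty(\fV)$ contains two isometries with orthogonal ranges. Then (a)--(c) are also equivalent to each of the following:
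\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item $\alpha$ and $\alpha^{-1}$ are completely bounded;
\item $\alpha$ is composition with a $\delta_{cb}$-bi-Lipschitz nc biholomorphism $\widetilde\fW\to\widetilde\fV$.
\end{enumerate}
\end{thm}

These are statements about each individual isomorphism. We have not been able to decide whether Theorem \ref{thm:B} holds for every variety; see Question \ref{q}.

The commutative case depends on an inequality for linear maps on $\cM_d$, the multiplier algebra of the Drury--Arveson space. For $d=1$ it is Bourgain's theorem that operators from $H^\infty$ to Hilbert space are $2$-summing \cite{Bou}.

\begin{thm}[Theorem \ref{thm:GT}]\label{thm:C}
There is an absolute constant $C_0$ such that, for all $d\le\infty$, every bounded linear map $u$ from $\cM_d$ to a Hilbert space satisfies
\[
\sum_k\|u(f_k)\|^2\le C_0^2\|u\|^2\Big\|\sum_kf_k^*f_k\Big\|,\qquad f_1,\dots,f_N\in\cM_d .
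\]
\end{thm}

Gao, Huang, Xu and Zhu \cite{GHXZ} recently extended Bourgain's cotype theorem in a different direction, to subdiagonal algebras. We do not use their work. As an application of the theorems above, we classify the complete Pick algebras $\cM_V$ by a condition on the scalar varieties alone (Theorem \ref{thm:pick}). Such a description was asked for in \cite[Remark 9.6]{SSS2}.

Section \ref{sec:prelim} collects the background. Section \ref{sec:bounded} proves Theorem \ref{thm:A}. In Section \ref{sec:cb} we reduce complete boundedness to an estimate on columns and treat algebras containing two isometries. Section \ref{sec:comm} is devoted to commutative varieties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nc varieties and the Fock space}
Unless stated otherwise, $d\in\N\cup\{\infty\}$. The ball $\fB_d$ consists of the $d$-tuples $X$ of square matrices with $\|X\|^2:=\|\sum X_iX_i^*\|<1$. An nc variety $\fV\subseteq\fB_d$ is the common zero set, assumed nonempty, of a family of bounded nc functions on $\fB_d$. The algebra $H^\infty(\fV)$ of bounded nc functions on $\fV$ carries the supremum norm at each matrix level.

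The Fock space $\cF$ consists of the series $x=\sum_kx_kz^k$, indexed by words, with $\|x\|_2^2=\sum|x_k|^2<\infty$. Evaluation at each $X\in\fB_d$ is bounded on $\cF$. Let $L_i$ and $R_i$ denote left and right multiplication by $z_i$. Acting by left multiplication, $\fL_d:=H^\infty(\fB_d)$ is the commutant of the $R_i$ \cite{Pop,DP1}. We identify $f\in\fL_d$ with this operator and also with the vector $f1$. The operator norm is written $\|f\|$, and the Hilbert space norm $\|f\|_2$. For an operator algebra $A$, we write $C_N(A)$ for the columns of length $N$ over $A$, so that $\|f\|^2=\|\sum f_k^*f_k\|$ for $f\in C_N(A)$.

Let $\cH_\fV$ be the orthogonal complement of $\{x\in\cF:x|_\fV=0\}$, and let $P_\fV$ be the projection onto it. We use the following facts from \cite[Lemma 2.5 and Theorems 4.7, 5.2, 5.4]{SSS1}. The restriction map $q:\fL_d\to H^\infty(\fV)$ is weak-$*$ continuous and maps closed unit ball onto closed unit ball at every matrix level. The formula $q(f)\mapsto P_\fV f|_{\cH_\fV}$ represents $H^\infty(\fV)$ completely isometrically as a weak-$*$ closed algebra on $\cH_\fV$. On bounded sets, weak-$*$ convergence is pointwise convergence. Adjoints and isometries in $H^\infty(\fV)$ always refer to this representation.

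\subsection{Invariant subspaces}
We need the Beurling theorem of Popescu \cite{Pop} and Davidson and Pitts \cite{DP1}.

\begin{thm}\label{thm:beurling}
Let $\cN\subseteq\cF^m$ be a closed subspace invariant under all $R_i$, and let $(\theta_j)$ be an orthonormal basis of the wandering space $\cN\ominus\bigoplus_iR_i\cN$. Then the $\theta_j$ belong to $C_m(\fL_d)$, are isometries with orthogonal ranges, and $\cN=\bigoplus_j\theta_j\cF$.
\end{thm}

In particular, $\cJ_\fV:=\ker q$ is dense in $\cH_\fV^\perp$. Another consequence is a case of Popescu's factorization theorem \cite{Pop}.

\begin{lem}\label{lem:factor}
For $g\in C_N(\fL_d)$ and $\delta>0$ there is an invertible $o\in\fL_d$ with $o^*o=\delta^2+g^*g$. In particular, $\|o\|_2^2=\delta^2+\|g\|_2^2$ and $\|go^{-1}\|\le1$.
\end{lem}
\begin{proof}
The space $\cN=\{(\delta x,gx):x\in\cF\}$ is closed and invariant, and $\bigoplus R_i\cN$ is the hyperplane given by $x(0)=0$. Hence $\cN$ is the range of a single isometry $(\delta b,gb)$ with $b\in\fL_d$. Then $b$ is bijective and $b^*(\delta^2+g^*g)b=1$. The operator $o=b^{-1}$ commutes with the $R_i$, so it lies in $\fL_d$.
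\end{proof}

\subsection{Weak-$*$ continuous isomorphisms}
The similarity envelope $\widetilde\fV$ is the set of tuples jointly similar to a point of $\fV$. Each $X\in\widetilde\fV$ defines an evaluation homomorphism $\Phi_X$ on $H^\infty(\fV)$. One sets $\delta_b(X,Y)=\|\Phi_X-\Phi_Y\|$ and $\delta_{cb}(X,Y)=\|\Phi_X-\Phi_Y\|_{cb}$, after ampliating $X$ and $Y$ to a common size. We will use the following result; numbering in \cite{SSS2} refers to the arXiv version.

\begin{thm}[{\cite[Propositions 5.2, 5.5, 6.2 and Corollary 6.3]{SSS2}}]\label{thm:SSS}
The weak-$*$ continuous isomorphisms $H^\infty(\fV)\to H^\infty(\fW)$ are exactly the compositions with $\delta_b$-bi-Lipschitz nc biholomorphisms $G:\widetilde\fW\to\widetilde\fV$. They are bounded. Such an isomorphism and its inverse are completely bounded if and only if $G$ is $\delta_{cb}$-bi-Lipschitz.
\end{thm}

\section{Classification up to bounded and algebraic isomorphism}\label{sec:bounded}

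\subsection{Bounded isomorphisms}
The idea is to detect weak-$*$ null sequences using only the norm and the product. The tool is a common denominator of Smirnov type, in the spirit of \cite{AHMR,JM}.

\begin{lem}\label{lem:denominator}
Let $f_n\in\fL_d$ satisfy $\sum_n\|f_n\|_2^2<\infty$. There is $b\in\fL_d$ such that $b(X)$ is invertible for all $X\in\fB_d$, and $f_nb\to0$ in the weak topology of the Banach space $\fL_d$.
\end{lem}
\begin{proof}
Choose invertible $o_N$ with $o_N^*o_N=1+\sum_{n\le N}f_n^*f_n$, and put $b_N=o_N^{-1}$. The column $(b_N,f_1b_N,\dots,f_Nb_N)$ is an isometry, and
\[
|b_N(0)|\ge\|o_N\|_2^{-1}\ge\Big(1+\sum_n\|f_n\|_2^2\Big)^{-1/2}.
\]
Let $b$ be the weak-$*$ limit of a subsequence of $(b_N)$. Then $b(0)\ne0$, and every finite part of the column $(f_nb)_n$ is contractive.

Fix $X\in\fB_d$. The functions $\zeta\mapsto\det b_N(\zeta X)$ are uniformly bounded and zero free on a disc of radius greater than $1$. Along the subsequence they converge to $\det b(\zeta X)$, which is nonzero at $\zeta=0$. By Hurwitz's theorem, $b(X)$ is invertible.

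If $S\subset\N$ is finite and $|\epsilon_n|=1$, then $\|\sum_{n\in S}\epsilon_nf_nb\|\le|S|^{1/2}$. So for $\varphi\in\fL_d^*$ and $\eta>0$, the inequality $|\varphi(f_nb)|\ge\eta$ holds for at most $\|\varphi\|^2/\eta^2$ indices $n$.
\end{proof}

A dual Banach algebra is a Banach algebra with a predual for which multiplication is separately weak-$*$ continuous.

\begin{thm}\label{thm:wstar}
Every bounded isomorphism $\alpha$ from $H^\infty(\fV)$ onto a dual Banach algebra $\cB$ is a weak-$*$ homeomorphism.
\end{thm}
\begin{proof}
Put $\beta=\alpha\circ q$. Suppose first that $(f_n)$ is bounded in $\fL_d$ and $\sum\|f_n\|_2^2<\infty$, and let $b$ be given by Lemma \ref{lem:denominator}. Let $y$ be a weak-$*$ cluster point of $(\beta(f_n))$. Since $\beta(f_n)\beta(b)\to0$ weakly, $y\beta(b)=0$. Therefore $\alpha^{-1}(y)(X)\,b(X)=0$ for all $X\in\fV$, and so $y=0$. Thus $\beta(f_n)\to0$ weak-$*$. By passing to subsequences, the same holds for every bounded sequence with $\|f_n\|_2\to0$.

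Let $\psi$ be a weak-$*$ continuous functional on $\cB$, and let $K$ be the closed unit ball of $\ker(\psi\circ\beta)$. If $f$ lies in the weak-$*$ closure of $K$, then the vector $f$ lies in the weak closure of $K$ in $\cF$. As $K$ is convex, there are $f_n\in K$ with $\|f_n-f\|_2\to0$. The first paragraph gives $\psi(\beta(f))=0$. Hence $K$ is weak-$*$ compact, and so is $q(K)$, which is the closed unit ball of $\ker(\psi\circ\alpha)$. By the Krein--\v Smulian theorem, $\psi\circ\alpha$ is weak-$*$ continuous. So $\alpha$ is the adjoint of a bounded map between the preduals, and that map is invertible because $\alpha$ is.
\end{proof}

\subsection{Algebraic isomorphisms}

\begin{thm}\label{thm:auto}
Let $d<\infty$ and let $\fV\subseteq\fB_d$ be an nc variety. Every algebra isomorphism $\alpha$ from $H^\infty(\fV)$ onto a Banach algebra $\cB$ is bounded.
\end{thm}
\begin{proof}
Fix $X\in\fV$. We first show that $I=\ker\Phi_X$ is algebraically finitely generated as a right ideal, following the description of right ideals in \cite{DP2}. The space $\cN=\{x\in\cF:x(X)=0\}$ is closed, invariant under the $R_i$, and of finite codimension $m$. Since $\bigoplus R_i\cN$ has codimension $1+dm$, the wandering space has a finite orthonormal basis $\theta_1,\dots,\theta_r$. If $f\in\fL_d$ and $f(X)=0$, then $f\cF\subseteq\cN$, so $f=\sum\theta_jg_j$ with $g_j=\theta_j^*f$. The row $(\theta_j)$ is injective and intertwines the $R_i$. Hence each $g_j$ commutes with the $R_i$ and belongs to $\fL_d$. It follows that $I=\sum_jq(\theta_j)H^\infty(\fV)$.

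Thus $\alpha(I)$ is the range of the bounded operator $\cB^r\to\cB$, $(y_j)\mapsto\sum\alpha(q(\theta_j))y_j$. An operator range of finite codimension is closed. So the finite rank map $\Phi_X\circ\alpha^{-1}$ has closed kernel and is bounded. The maps $\Phi_X$ separate the points of $H^\infty(\fV)$, so $\alpha^{-1}$ has closed graph. Hence $\alpha^{-1}$ and $\alpha$ are bounded.
\end{proof}

Theorem \ref{thm:A} follows from Theorems \ref{thm:SSS} and \ref{thm:wstar}, together with Theorem \ref{thm:auto} applied to $\alpha$ or to $\alpha^{-1}$.

\begin{example}\label{ex:infty}
Let $\fV\subseteq\fB_\infty$ be defined by $z_iz_j=0$ for all $i,j$. Then $H^\infty(\fV)=\C1\oplus\ell^2$, where $\ell^2$ is the space of linear functions and has zero product. Any discontinuous linear bijection of $\ell^2$ extends to an unbounded automorphism.
\end{example}

\section{Completely bounded isomorphisms}\label{sec:cb}

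For a matrix $T$ over $H^\infty(\fV)$, the operator $T^*T$ is controlled by the action of $T$ on columns over the algebra.

\begin{lem}\label{lem:transfer}
Let $S$ and $T$ be matrices over $A=H^\infty(\fV)$, each with $N$ columns. If $\|Sh\|\le c\|Th\|$ for all $h\in C_N(A)$, then $S^*S\le c^2T^*T$ on $\cH_\fV^N$.
\end{lem}
\begin{proof}
Let $\xi=P_\fV1$, a cyclic vector for $A$. Fix $h\in C_N(A)$ and $\delta>0$. Since $\cJ_\fV$ is dense in $\cH_\fV^\perp$, the column $Th$ lifts to a column $g$ over $\fL_d$ with $\|g\|_2\le\|Th\xi\|_2+\delta$. Take $o$ as in Lemma \ref{lem:factor}, and put $a=q(o)$. Then $\|Tha^{-1}\|\le1$, so $\|Sha^{-1}\|\le c$. Consequently
\[
\|Sh\xi\|_2\le c\|a\xi\|_2\le c\|o\|_2\le c(\|Th\xi\|_2+2\delta).
\]
Let $\delta\to0$, and use the density of the vectors $h\xi$ in $\cH_\fV^N$.
\end{proof}

Write $\|\alpha\|_\col$ for the supremum over $N$ of the norm of $\alpha$ acting entrywise on columns of length $N$. The passage from columns to matrices is modelled on Haagerup's treatment of cyclic representations \cite{Haa}.

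\begin{prop}\label{prop:columns}
For every isomorphism $\alpha:H^\infty(\fV)\to H^\infty(\fW)$, both $\|\alpha\|_{cb}$ and $\|\alpha^{-1}\|_{cb}$ are at most $\|\alpha\|_\col\|\alpha^{-1}\|_\col$.
\end{prop}
\begin{proof}
For $F\in M_N(H^\infty(\fV))$ and $h\in C_N(H^\infty(\fW))$,
\[
\|\alpha(F)h\|=\|\alpha(F\alpha^{-1}(h))\|\le\|\alpha\|_\col\|F\|\,\|\alpha^{-1}\|_\col\|h\|.
\]
Apply Lemma \ref{lem:transfer} with $S=\alpha(F)$ and $T=I$. The estimate for $\alpha^{-1}$ follows by symmetry.
\end{proof}

\begin{thm}\label{thm:isometries}
Suppose that $H^\infty(\fV)$ contains two isometries with orthogonal ranges. Let $\alpha:H^\infty(\fV)\to H^\infty(\fW)$ be a bounded isomorphism, and put $K=\|\alpha\|\|\alpha^{-1}\|$. Then $\|\alpha\|_{cb}$ and $\|\alpha^{-1}\|_{cb}$ are at most $K^5$.
\end{thm}
\begin{proof}
Words of a fixed length in the two isometries provide, for each $N$, isometries $v_1,\dots,v_N$ with orthogonal ranges. Let $T$ be the row with entries $T_k=\alpha(v_k)$. For $f\in C_N(H^\infty(\fV))$ we have $\|\sum v_kf_k\|=\|f\|$, and hence
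\begin{equation}\label{eq:row}
\|\alpha^{-1}\|^{-1}\|f\|\le\|T\alpha(f)\|\le\|\alpha\|\|f\|.
\end{equation}
If $D$ is a diagonal matrix of signs, it follows that $K^{-1}\|Th\|\le\|TDh\|\le K\|Th\|$ for all $h\in C_N(H^\infty(\fW))$. By Lemma \ref{lem:transfer}, $K^{-2}T^*T\le DT^*TD\le K^2T^*T$. Averaging over $D$ gives
\[
K^{-2}T^*T\le\operatorname{diag}(T_k^*T_k)\le K^2T^*T.
\]
For a single $h\in H^\infty(\fW)$ we have $K^{-1}\|h\|\le\|T_kh\|\le K\|h\|$. So Lemma \ref{lem:transfer} also gives $K^{-2}\le T_k^*T_k\le K^2$. Therefore $K^{-4}\le T^*T\le K^4$. Together with \eqref{eq:row}, this yields $\|\alpha\|_\col\le K^2\|\alpha\|$ and $\|\alpha^{-1}\|_\col\le K^2\|\alpha^{-1}\|$. Now apply Proposition \ref{prop:columns}.
\end{proof}

\begin{example}
Let $d<\infty$, and let $\fV$ be cut out by homogeneous polynomials that do not involve $z_1$. An instance is the variety $z_2^2=0$ in $\fB_2$ of \cite[Example 7.10]{SSS2}. Let $\mathcal G$ be the orthogonal complement of the ideal these polynomials generate, inside the Fock space on $z_2,\dots,z_d$. By the homogeneous Nullstellensatz \cite[Theorem 7.3]{SSS1}, $\cH_\fV=\bigoplus_{n\ge0}\mathcal G(z_1\mathcal G)^n$. If $\mathcal G$ contains a linear form $\ell$ of norm one, then $z_1$ and $\ell z_1$ are isometries with orthogonal ranges. Otherwise $z_2,\dots,z_d$ vanish on $\fV$, and $\fV$ is commutative. In both cases Theorem \ref{thm:B} applies.
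\end{example}

\section{The commutative case}\label{sec:comm}

Let $H=H^2_d\subseteq\cF$ be the Drury--Arveson space, that is, the symmetric Fock space, and let $\cM=\cM_d$ be its multiplier algebra. Multiplication by a monomial on $H$ is the compression of the corresponding word in the $L_i$. Throughout this section, $C$ denotes an absolute constant whose value may change. We rely on Hartz's column--row theorem.

\begin{thm}[{\cite[Theorem 1.2]{Har}}]\label{thm:hartz}
For all $d\le\infty$ and $f_1,\dots,f_N\in\cM_d$, we have $\|\sum f_kf_k^*\|\le\|\sum f_k^*f_k\|$.
\end{thm}

To prove Theorem \ref{thm:C} we truncate a random sum with the help of an analytic partition of unity, as Bourgain \cite{Bou} and Kislyakov \cite{Kis} do on the disc. We then use a fourth moment estimate and absorb the error, as in Pisier's proof of the noncommutative Grothendieck theorem \cite{Pis}. The cutoff functions on the disc are outer functions with prescribed boundary modulus. These are not available in $\cM$, and we replace them by resolvents.

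\subsection{Cutoff functions}
The first assertion below is a form of the known fact that extremal functions of invariant subspaces are contractive multipliers; see \cite{MT}.

\begin{lem}\label{lem:cutoff}
Let $G\in C_N(\cM)$ and $t>0$, and put $b=(1+tG^*G)^{-1}1\in H$. Then $b\in\cM$, and the column $(b,\sqrt t\,Gb)$ is contractive. If $\nu$ is the spectral measure of $G^*G$ at the vector $1$, then
\begin{enumerate}[(i)]
\item $0\le b(0)\le1$ and $1-b(0)\le t\|G\|_2^2$;
\item $\|1-b\|_2^2=\int\big(\frac{tx}{1+tx}\big)^2\,d\nu(x)$;
\item $\|G(1-b)\|_2^2\le\frac t4\|G^*G1\|_2^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $1-b=tG^*G(1+tG^*G)^{-1}1$ and $\int x\,d\nu=\|G\|_2^2$. So (i)--(iii) follow from the spectral theorem; for (iii) use $x\big(\frac{tx}{1+tx}\big)^2\le tx^2/4$.

Let $v=(b,\sqrt t\,Gb)\in H^{N+1}$. For every polynomial $p$,
\[
\langle pv,v\rangle=\langle pb,(1+tG^*G)b\rangle=p(0)b(0).
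\]
Thus $\|v\|_2\le1$, and $\langle L^kv,v\rangle=0$ in $\cF^{N+1}$ for every nonempty word $k$. Since the $L_i$ are isometries with orthogonal ranges, the vectors $L^kv$ are pairwise orthogonal. Write a polynomial $p\in H$ as $\sum p_kz^k\in\cF$. Then $pv$ is the projection of $\sum p_kL^kv$ onto $H^{N+1}$, so $\|pv\|_2\le\|p\|_2$. Hence $v$ is a contractive multiplier.
\end{proof}

We call $b$ the \emph{cutoff of $G$ at $t$}. The next lemma produces a partition of unity adapted to the size of a given vector $w$.

\begin{lem}\label{lem:partition}
Let $w\in C_m(\cM)$ with $\|w\|_2\le1$. There are contractions $e_j,E_j\in\cM$, $j\in\Z$, such that $E_j=e_jE_{j+1}$, $E_j=0$ for $j<0$, $E_j=1$ for all large $j$, and
\begin{enumerate}[(i)]
\item $\|E_jw\|\le3\cdot2^j$;
\item the functions $p_j=E_{j+1}-E_j$ form a column, and hence a row, of norm at most $3$;
\item $\sum_{j\in\Z}4^j\|1-E_j\|_2^2\le37$.
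\end{enumerate}
\end{lem}
\begin{proof}
For $j\ge0$, let $b_j$ be the cutoff of $w$ at $4^{-j}$, and put $g_j=1-b_j$. Then $\|b_j\|\le1$ and $\|b_jw\|\le2^j$. For $x\ge0$ we have $\sum_{j\ge0}4^j\min(1,x^2/16^j)\le3x$, so Lemma \ref{lem:cutoff}(ii) gives
\begin{equation}\label{eq:strong}
\sum_{j\ge0}4^j\|g_j\|_2^2\le3 .
\end{equation}
Let $a_j$ be the cutoff of $g_j$ at $1$. Choose $J\ge0$ with $2^J\ge\|w\|$. Set $c_j=0$ for $j<0$, $c_j=1$ for $j\ge J$, and
\[
c_j=a_j^2-(g_ja_j)^2=a_j^2\,b_j(2-b_j),\qquad 0\le j<J .
\]
The middle expression is the product of the row $(a_j,-g_ja_j)$ and the contractive column $(a_j,g_ja_j)$. So $\|c_j\|\le1$ by Theorem \ref{thm:hartz}. The last expression shows that $\|c_jw\|\le3\cdot2^j$, and this is clear for the other values of $j$. By Lemma \ref{lem:cutoff}(i),
\[
|1-c_j(0)|\le2(1-a_j(0))+|g_j(0)|^2\le3\|g_j\|_2^2,\qquad 0\le j<J .
\]

Put $e_j=c_j(1+c_j)/2$ and $E_j=\prod_{i\ge j}e_i$. Then (i) holds. With $\gamma_j=(1-c_j)/2$, we have $1-e_j=(2+c_j)\gamma_j$, and the parallelogram law gives $e_j^*e_j+\gamma_j^*\gamma_j\le1$. Hence
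\[
p_j^*p_j\le9E_{j+1}^*\gamma_j^*\gamma_jE_{j+1}\le9(E_{j+1}^*E_{j+1}-E_j^*E_j),
\]
and (ii) follows by summing. Finally, for $j\ge0$,
\[
\|1-E_j\|_2^2\le2|1-E_j(0)|\le2\sum_{i\ge j}|1-e_i(0)|\le9\sum_{i\ge j}\|g_i\|_2^2 .
\]
By \eqref{eq:strong}, the terms with $j\ge0$ contribute at most $36$ to the sum in (iii). The remaining terms contribute $1/3$.
\end{proof}

\subsection{A Grothendieck theorem for multipliers}
Fix a contractive column $f\in C_N(\cM)$. Put $F=F_\omega=\sum_k\omega_kf_k$, where $\omega$ is uniformly distributed on $\{-1,1\}^N$. For $x\in H$,
\begin{equation}\label{eq:moments}
\E\|Fx\|_2^2\le\|x\|_2^2,\qquad \E\|F^*Fx\|_2^2\le3\|x\|_2^2 .
\end{equation}
The first estimate is immediate. For the second, orthogonality of the products $\omega_k\omega_l$, $k<l$, bounds the left side by
\[
\Big\|\sum_kf_k^*f_kx\Big\|_2^2+2\sum_{k,l}\|f_k^*f_lx\|_2^2 ,
\]
and the double sum is at most $\|x\|_2^2$ by Theorem \ref{thm:hartz}.

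\begin{prop}\label{prop:truncate}
There is an absolute constant $\lambda$ with the following property. For every $w\in C_m(\cM)$ with $\|w\|_2\le1$, there are $g_\omega\in\cM$ with $\|g_\omega\|\le\lambda$ and $\E\|(F_\omega-g_\omega)w\|_2^2\le1/4$.
\end{prop}
\begin{proof}
Use the notation of Lemma \ref{lem:partition}. Let $n\in\N$ and $t>0$ be parameters to be chosen below, and put
\[
q_j=E_{j+1}-E_{j-n}=p_{j-n}+\dots+p_j .
\]
The lemma shows that $\|q_j\|\le2$, that $\|q_jw\|\le9\cdot2^j$, that the column $(q_j)$ has norm at most $3(n+1)$, and that
\begin{equation}\label{eq:small}
\sum_j4^j\|p_j\|_2^2\le C,\qquad\sum_j4^j\|q_j\|_2^2\le C4^n .
\end{equation}
All sums over $j$ are finite. We have
\begin{align*}
1&=\sum_j(E_{j+1}^4-E_j^4)=\sum_jp_j(1+e_j+e_j^2+e_j^3)E_{j+1}^3,\\
E_{j+1}^3&=q_j^2(E_{j+1}+2E_{j-n})+E_{j-n}^2(3E_{j+1}-2E_{j-n}).
\end{align*}
Hence there are $\kappa_j,\rho_j\in\cM$ of norm at most $20$ such that
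\[
1=Q+Q',\qquad Q=\sum_jp_j\kappa_jq_j^2,\qquad Q'=\sum_jp_j\rho_jE_{j-n}^2 .
\]

We first show that $FQ'w$ is small. Substituting $E_{j-n}^2=\sum_{i<j-n}p_i(E_{i+1}+E_i)$ gives
\[
FQ'w=\sum_ip_i\,\big[(E_{i+1}+E_i)w\big]\,Fy_i,\qquad y_i=\sum_{j>i+n}p_j\rho_j .
\]
The row $(p_i)$ has norm at most $3$, and the column in brackets has multiplier norm at most $9\cdot2^i$. Moreover,
\[
2^i\|y_i\|_2\le20\sum_{j>i+n}2^{i-j}\cdot2^j\|p_j\|_2 .
\]
By \eqref{eq:moments}, Young's convolution inequality and \eqref{eq:small},
\begin{equation}\label{eq:err1}
\E\|FQ'w\|_2^2\le C\sum_i4^i\|y_i\|_2^2\le C4^{-n}.
\end{equation}

Next we truncate $FQ$. For each $\omega$ and $j$, let $\beta_j$ be the cutoff of $G_j=F_\omega q_j$ at $t$, and define
\[
g_\omega=\sum_jp_j\,(\kappa_jG_j\beta_j)\,q_j .
\]
This is the product of a row, a diagonal matrix and a column. Therefore $\|g_\omega\|\le180(n+1)t^{-1/2}$. By Lemma \ref{lem:cutoff}(iii) and \eqref{eq:moments},
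\[
\E\|G_j(1-\beta_j)\|_2^2\le\frac t4\,\|q_j\|^2\,\E\|F^*Fq_j\|_2^2\le3t\|q_j\|_2^2 .
\]
Since $(FQ-g)w=\sum_jp_j\,[\kappa_jq_jw]\,G_j(1-\beta_j)$, the row estimate and \eqref{eq:small} give
\begin{equation}\label{eq:err2}
\E\|(FQ-g)w\|_2^2\le Ct\sum_j4^j\|q_j\|_2^2\le C4^nt .
\end{equation}
Choose $n$ so that the right side of \eqref{eq:err1} is at most $1/16$, and then $t$ so that the right side of \eqref{eq:err2} is at most $1/16$. These choices are absolute, and the triangle inequality completes the proof.
\end{proof}

\begin{thm}\label{thm:GT}
Let $u$ be a bounded linear map from $\cM_d$ to a Hilbert space. For every $f\in C_N(\cM_d)$,
\[
\Big(\sum_k\|u(f_k)\|^2\Big)^{1/2}\le C_0\|u\|\|f\|,\qquad C_0=2\lambda .
\]
\end{thm}
\begin{proof}
Let $\|f\|\le1$. The families $g=(g_\omega)$ with $\|g_\omega\|\le\lambda$ form a weak-$*$ compact convex set. The operators $\rho=\sum_{i=1}^mw_iw_i^*$ on $H$, where $w_i\in\cM$ are regarded as vectors and $\sum\|w_i\|_2^2\le1$, form a convex set. The function
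\[
(g,\rho)\mapsto\E\operatorname{tr}\big(\rho\,(F-g)^*(F-g)\big)=\E\|(F-g)w\|_2^2
\]
is convex and weak-$*$ lower semicontinuous in $g$, and affine in $\rho$. By Proposition \ref{prop:truncate} and the minimax theorem \cite{Fan}, a single family $g$ works for all $w$. As $\cM$ is dense in $H$, we get $\E\|(F-g)x\|_2^2\le\|x\|_2^2/4$ for all $x\in H$.

Write $f_k=h_k+r_k$, where $h_k=\E\,\omega_kg_\omega$ and $r_k=\E\,\omega_k(F_\omega-g_\omega)$. By Bessel's inequality, the column $r$ has norm at most $1/2$, and
\[
\sum_k\|u(h_k)\|^2\le\E\|u(g_\omega)\|^2\le\lambda^2\|u\|^2 .
\]
Let $M\le\sqrt N\|u\|$ be the supremum of $(\sum\|u(f_k)\|^2)^{1/2}$ over contractive columns of length $N$. We have shown that $M\le\lambda\|u\|+M/2$, so $M\le2\lambda\|u\|$.
\end{proof}

\subsection{Classification of commutative varieties}

\begin{thm}\label{thm:comm}
Suppose that $\fV$ consists of commuting tuples. For every bounded isomorphism $\alpha:H^\infty(\fV)\to H^\infty(\fW)$, both $\|\alpha\|_{cb}$ and $\|\alpha^{-1}\|_{cb}$ are at most $C_0^2\|\alpha\|\|\alpha^{-1}\|$.
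\end{thm}
\begin{proof}
Since $\fV$ is commutative, $\cH_\fV\subseteq H$. So $q$ factors as the compression $\fL_d\to\cM_d$ followed by a complete contraction $q':\cM_d\to H^\infty(\fV)$. Contractive columns lift through $q$, and hence through $q'$. Apply Theorem \ref{thm:GT} to $u(f)=\alpha(q'(f))\xi$, for unit vectors $\xi\in\cH_\fW$. This gives $\|\alpha\|_\col\le C_0\|\alpha\|$.

The algebra $H^\infty(\fW)$ is commutative and contains the coordinate functions, so $\fW$ consists of commuting tuples as well. Hence also $\|\alpha^{-1}\|_\col\le C_0\|\alpha^{-1}\|$, and Proposition \ref{prop:columns} applies.
\end{proof}

Theorem \ref{thm:B} now follows from Theorems \ref{thm:A}, \ref{thm:SSS}, \ref{thm:isometries} and \ref{thm:comm}.

Let $V$ be a variety in the Euclidean ball $\mathbb B_d$, that is, a zero set of multipliers. Let $\cM_V$ be the multiplier algebra of the kernel $k_V(z,w)=(1-\langle z,w\rangle)^{-1}$ on $V$. If $\fV$ is the smallest nc variety containing $V$, then $\fV$ is commutative, its first level is $V$, and $\cM_V=H^\infty(\fV)$ completely isometrically; see \cite[Section 11]{SSS1}. For positive semidefinite kernels, write $k\asymp k'$ if $ck-k'$ and $ck'-k$ are positive semidefinite for some $c>0$. This means that $k$ and $k'$ define the same space with equivalent norms. We abbreviate $k(G(z),G(w))$ to $k\circ G$.

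\begin{thm}\label{thm:pick}
Let $V\subseteq\mathbb B_d$ and $W\subseteq\mathbb B_e$ be varieties, where $d,e\le\infty$. Every algebra isomorphism $\cM_V\to\cM_W$ is weak-$*$ continuous and completely bounded. These isomorphisms are exactly the maps $f\mapsto f\circ G$, where $G:W\to V$ is a bijection such that
\begin{equation}\label{eq:kernels}
k_W\asymp\ell\cdot(k_V\circ G)\quad\text{and}\quad k_V\asymp\ell'\cdot(k_W\circ G^{-1})
\end{equation}
for some positive semidefinite kernels $\ell$ on $W$ and $\ell'$ on $V$.
\end{thm}
\begin{proof}
An isomorphism $\alpha$ of commutative semisimple Banach algebras is bounded. By Theorems \ref{thm:A} and \ref{thm:B}, $\alpha$ is weak-$*$ continuous and completely bounded, and is composition with a bijection $G:W\to V$.

By Paulsen's similarity theorem \cite[Theorem 9.1]{Pau}, there is an invertible operator $S$ such that $S^{-1}\alpha(\cdot)S$ is completely contractive. The coordinate functions form a row contraction, so $\sum_iG_iSS^*G_i^*\le SS^*$. Put
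\[
k(z,w)=\langle SS^*k_W(\cdot,w),k_W(\cdot,z)\rangle .
\]
Then $k\asymp k_W$, and the preceding inequality says that $\ell(z,w)=k(z,w)(1-\langle G(z),G(w)\rangle)$ is positive semidefinite. This is the first relation in \eqref{eq:kernels}. The second follows by symmetry.

Conversely, assume \eqref{eq:kernels}, and let $f\in\cM_V$ be contractive. Then $(1-f(z)\overline{f(w)})k_V(z,w)$ is positive semidefinite. By the Schur product theorem, $f\circ G$ is a contractive multiplier for the kernel $\ell\cdot(k_V\circ G)$. Hence $f\circ G\in\cM_W$. In the same way, composition with $G^{-1}$ maps $\cM_W$ into $\cM_V$.
\end{proof}

Theorem \ref{thm:A} applies to all varieties, whereas Theorem \ref{thm:B} does not. The following remains open.

\begin{quest}\label{q}
Is every bounded isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ completely bounded, for arbitrary nc varieties $\fV$ and $\fW$?
\end{quest}

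By Proposition \ref{prop:columns}, it would suffice to bound such isomorphisms on columns.

\end{document}
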